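\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[round]{natbib}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage[colorlinks=true, citecolor=blue, hypertexnames=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\Law}{\mathcal L}
\newcommand{\tX}{\widetilde X}
\newcommand{\tY}{\widetilde Y}
\newcommand{\tB}{\widetilde B}
\newcommand{\hxi}{\widehat\xi}
\newcommand{\dd}{\,\mathrm d}

\title{A Short Proof of the Noisy-Gradient Wasserstein Bounds for Euler and Randomized Midpoint Langevin Sampling}
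\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langevin samplers are often run with a random, possibly biased estimate in place of the gradient. For strongly log-concave targets and sub-Gaussian noise, Xiong and Rao showed that this changes the laws of the Euler and randomized midpoint chains by a 2-Wasserstein distance that is linear in the step size and the bias, uniformly in time. We give a short proof of both results. The exact chain is driven by an innovation process built from the randomness of the noisy chain, and a three-point inequality for convex functions reduces the randomized midpoint analysis to one induction. The argument also strengthens the bounds. The step size no longer has to be small relative to the noise level, and the condition number in the randomized midpoint bound is replaced by its square root.
\end{abstract}

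\section{Introduction}\label{sec:intro}

Langevin algorithms draw approximate samples from a density $\pi\propto e^{-U}$ on $\R^p$ by alternating gradient steps on $U$ with Gaussian perturbations. When $\nabla U$ is expensive, it is common to use a cheap random estimate, as in the stochastic gradient Langevin dynamics (SGLD) of \citet{welling2011}. One then wants to know how far the estimate moves the law of the chain.

The answer depends on what is assumed about the noise. For the Euler scheme with step size $\alpha$, \citet{dalalyan2019} show that centered errors of bounded variance contribute $O(\sqrt\alpha)$ in 2-Wasserstein distance. \citet{das2023} and \citet{li2022} obtain sharper relative entropy estimates by using the Gaussian perturbation to absorb the gradient noise. \citet{paulin2026a} prove Gaussian convolution inequalities that express this effect in Wasserstein distance, and \citet{paulin2026b} deduce an $O(\alpha)$ bias for SGLD under moment and regularity conditions on the errors.

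\citet{xiong2026} treat sub-Gaussian errors that may be biased and need not depend continuously on the query point. They cover the Euler scheme and the randomized midpoint (RM) scheme of \citet{shen2019}. In each case the noisy chain stays within $O((\alpha+\delta)\sqrt p)$ of the exact-gradient chain at all times, where $\delta$ measures the bias. Their RM theorem is the harder one, and we know of no other proof of it. That proof derives a convolution inequality from the transportation inequality of \citet{talagrand1996} and a chi-squared computation. It extends an optimal coupling of the terminal increments to the midpoints by a Gaussian rotation. It then inserts an auxiliary exact step, proves perturbation and contraction lemmas for that step, estimates a cross term, and solves a square-root recursion.

Here we prove both theorems from two short lemmas. The first constructs an explicit Brownian motion to drive the exact chain. Since it couples whole paths, it handles the midpoint and the endpoint together. The second is a deterministic inequality for a gradient step taken at displaced points. It replaces the auxiliary step and all the estimates attached to it. The RM theorem then follows by checking that a ball in $L^2$ is preserved by one iteration. Our hypotheses are weaker than those of \citet{xiong2026}, and our bounds are no larger.

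Several ingredients come from earlier work. We keep the idea of \citet{xiong2026} of pairing the second RM error with the Gaussian increment of the \emph{next} step, and our Euler recursion is theirs. The innovation process is classical in filtering \citep{fujisaki1972}. The associated posterior process is the stochastic localization of \citet{eldan2013}, which \citet[Theorem~G.3]{paulin2026a} already use to prove a convolution inequality. Their inequality involves the fourth moment of the norm of the noise, and here it would give a factor $p$ instead of $\sqrt p$. Conditional means of the gradient noise also appear in \citet{das2023}. We bound such a mean by the entropy argument familiar from \citet{russo2016} and \citet{xu2017}. Our second lemma follows from the three-point identity of \citet{chen1993}, and closely related inequalities appear in \citet[Appendix~B]{valkonen2020}. What we add is the combination of these tools and the shorter analysis it permits.

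Section~\ref{sec:prelim} fixes the schemes and the noise model. Section~\ref{sec:main} states the two lemmas and the two theorems, which are proved in full in Appendix~\ref{app:proofs}. Section~\ref{sec:discussion} comments on the scope of the argument.

\section{Background and preliminaries}\label{sec:prelim}

The Euclidean norm is $\|\cdot\|$, the law of $X$ is $\Law(X)$, and $\|X\|_{L^2}=(\E\|X\|^2)^{1/2}$. The distance $W_2(\mu,\nu)$ is the infimum of $\|X-Y\|_{L^2}$ over pairs with $X\sim\mu$ and $Y\sim\nu$. Initial laws are assumed to have finite second moments. For $f\in C^1(\R^p)$, the Bregman divergence is
\[
D_f(x,y)=f(x)-f(y)-\langle\nabla f(y),x-y\rangle .
\]

\begin{assumption}[Strong convexity and smoothness]\label{ass:U}
The potential $U$ is $C^1$, its gradient is $M$-Lipschitz, and $D_U(x,y)\ge\frac m2\|x-y\|^2$ for all $x,y$, where $0<m\le M$. We put $\kappa=M/m$.
\end{assumption}

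We use one textbook fact about convex functions \citep[Theorem~2.1.5]{nesterov2004}. A function $f\in C^1$ is convex with $L$-Lipschitz gradient if and only if $0\le D_f(x,y)\le\frac L2\|x-y\|^2$ for all $x,y$, and in that case $D_f(x,y)\ge\frac1{2L}\|\nabla f(x)-\nabla f(y)\|^2$. Taking $f=U$ gives
\begin{equation}\label{eq:bregman}
\frac m2\|x-y\|^2\le D_U(x,y)\le\frac M2\|x-y\|^2,\qquad
D_U(x,y)\ge\frac{\|\nabla U(x)-\nabla U(y)\|^2}{2M}.
\end{equation}
Taking $f=\frac12\|\cdot\|^2-\alpha U$ with $0<\alpha\le1/M$ then gives
\begin{equation}\label{eq:contraction}
\|x-y-\alpha(\nabla U(x)-\nabla U(y))\|\le(1-m\alpha)\|x-y\|.
\end{equation}

\subsection{Discretizations with exact drift}

A tilde marks the chains that use exact gradients. Let $\tB^1,\tB^2,\dots$ be standard Brownian motions in $\R^p$ on $[0,\alpha]$, and let $\tau_1,\tau_2,\dots$ be uniform on $[0,1]$. All of these and the initial state are independent. The Euler chain is
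\begin{equation}\label{eq:eu}
\tX_{k+1}=\tX_k-\alpha\nabla U(\tX_k)+\sqrt2\,\tB^{k+1}_\alpha ,
\end{equation}
and the RM chain is
\begin{equation}\label{eq:rm}
\begin{aligned}
\tY_k&=\tX_k-\alpha\tau_{k+1}\nabla U(\tX_k)+\sqrt2\,\tB^{k+1}_{\alpha\tau_{k+1}},\\
\tX_{k+1}&=\tX_k-\alpha\nabla U(\tY_k)+\sqrt2\,\tB^{k+1}_\alpha .
\end{aligned}
\end{equation}
\citet{xiong2026} write the two Brownian values in~\eqref{eq:rm} as $\sqrt{\alpha\tau}Z'$ and $\sqrt{\alpha\tau}Z'+\sqrt{\alpha(1-\tau)}Z''$ with independent standard Gaussians $Z',Z''$. The two descriptions have the same law.

We quote the following bounds in the form given by \citet{xiong2026}. They are needed only for Corollaries~\ref{cor:eu} and~\ref{cor:rm}, and play no part in the comparison theorems.

\begin{lemma}[Discretization error]\label{lem:exact}
Let Assumption~\ref{ass:U} hold.
\begin{enumerate}
\item[(a)] \citep{pedrotti2026} If $U\in C^2$ and $\alpha\le1/M$, the invariant law $\pi_\alpha$ of~\eqref{eq:eu} satisfies $W_2(\pi_\alpha,\pi)\le6\alpha M\sqrt{p/m}$.
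\item[(b)] \citep{yu2024} If $U$ is twice differentiable and $M\alpha+\sqrt\kappa(M\alpha)^{3/2}\le1/4$, the chain~\eqref{eq:rm} satisfies
\[
W_2(\Law(\tX_k),\pi)\le1.11e^{-mk\alpha/2}W_2(\Law(\tX_0),\pi)+(2.4\sqrt{\kappa M\alpha}+1.77)M\alpha\sqrt{p/m}.
\]
\end{enumerate}
\end{lemma}

\subsection{Discretizations with noisy drift}\label{sec:noisy}

The error model is that of \citet{xiong2026}. A query at a point $X$ returns $\nabla U(X)+b(X)+\xi$. The function $b$ is the bias. Given everything drawn before the query, $\xi$ has a centered law $\nu_X$ that depends only on $X$.

Let $B^1,B^2,\dots$ be standard Brownian motions on $[0,\alpha]$, each independent of everything drawn before it. The noisy Euler chain is
\begin{equation}\label{eq:eun}
X_{k+1}=X_k-\alpha\big(\nabla U(X_k)+b_{k+1}+\xi_{k+1}\big)+\sqrt2\,B^{k+1}_\alpha ,
\end{equation}
where $b_{k+1}$ and $\xi_{k+1}$ come from a query at $X_k$. The noisy RM chain is
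\begin{equation}\label{eq:rmn}
\begin{aligned}
Y_k&=X_k-\alpha\tau_{k+1}\big(\nabla U(X_k)+b^{(1)}_{k+1}+\xi^{(1)}_{k+1}\big)+\sqrt2\,B^{k+1}_{\alpha\tau_{k+1}},\\
X_{k+1}&=X_k-\alpha\big(\nabla U(Y_k)+b^{(2)}_{k+1}+\xi^{(2)}_{k+1}\big)+\sqrt2\,B^{k+1}_\alpha ,
\end{aligned}
\end{equation}
where the superscripts $(1)$ and $(2)$ refer to queries at $X_k$ and $Y_k$.

It is convenient to fix the order of the draws, which does not affect the laws of the chains. The state $X_0$ and all the times $\tau_k$ come first. An Euler step then draws $\xi_{k+1}$ followed by $B^{k+1}$. An RM step draws $B^{k+1}$, then $\xi^{(1)}_{k+1}$, then $\xi^{(2)}_{k+1}$.

\section{Wasserstein comparison under sub-Gaussian noise}\label{sec:main}

Call a law $\nu$ on $\R^p$ \emph{$K$-sub-Gaussian} if
\begin{equation}\label{eq:subg}
\int e^{\langle u,z\rangle}\nu(\mathrm dz)\le e^{K^2\|u\|^2/2}\qquad\text{for all }u\in\R^p .
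\end{equation}
Expanding at $u=0$ shows that such a law is centered and that $\int\|z\|^2\nu(\mathrm dz)\le K^2p$.

\begin{assumption}[Noise and bias]\label{ass:noise}
There are $K>0$ and $\delta\ge0$ such that, at each query point $X$ of the noisy chain, $\nu_X$ is almost surely $K$-sub-Gaussian and $\|b(X)\|_{L^2}\le\delta\sqrt p$.
\end{assumption}

\subsection{Comparison for Euler discretization}\label{sec:eu}

The random part of a noisy Euler step is the value at time $\alpha$ of the path $\sqrt2B_t-t\xi$. Someone who sees only this path can estimate $\xi$ by its conditional mean $\hxi_t$. Removing the estimated drift leaves $\sqrt2$ times a Brownian motion, the innovation process, and we use it to drive the exact chain. The cost of this coupling is governed by $\hxi_t$ rather than $\xi$. It is small because a short observation reveals little about $\xi$.

\begin{restatable}[Innovation coupling]{lemma}{innovation}\label{lem:innovation}
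Let $\cF$ be a $\sigma$-field, and let $\xi$ be a random vector whose conditional law given $\cF$ is almost surely $K$-sub-Gaussian. Let $B$ be a standard Brownian motion on $[0,\alpha]$, independent of $(\cF,\xi)$. Put
\[
V_t=\sqrt2B_t-t\xi,\qquad \cG_t=\cF\vee\sigma(V_s:s\le t),\qquad \hxi_t=\E[\xi\mid\cG_t],
\]
and define $\tB$ by
\begin{equation}\label{eq:innovation}
\sqrt2\,(B_t-\tB_t)=\int_0^t(\xi-\hxi_s)\dd s .
\end{equation}
Then $\tB$ is a standard Brownian motion independent of $\cF$, and $\|\xi-\hxi_t\|_{L^2}\le K\sqrt p$. Moreover, $R=\sqrt2\,(B_\alpha-\tB_\alpha)-\alpha\xi$ satisfies
\begin{equation}\label{eq:R}
\E[R\mid\cF]=0,\qquad \E\|R\|^2\le\tfrac14\alpha^3K^4p .
\end{equation}
\end{restatable}

\begin{remark}
The proof rests on the estimate $\E\|\hxi_t\|^2\le tK^4p/2$. For $\xi\sim\mathcal N(0,K^2I_p)$ the exact value is $tK^4p/(2+tK^2)$, so the estimate is sharp as $t\to0$.
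\end{remark}

Since $R$ is conditionally centered, it is orthogonal to the current discrepancy between the chains. Together with~\eqref{eq:contraction}, this gives the Euler theorem. Both proofs are in Appendix~\ref{app:eu}.

\begin{restatable}[Euler comparison]{theorem}{eulerthm}\label{thm:eu}
Let Assumptions~\ref{ass:U} and~\ref{ass:noise} hold, and start~\eqref{eq:eu} and~\eqref{eq:eun} from the same law. If $\alpha\le1/M$, then for all $k\ge0$,
\[
W_2(\Law(X_k),\Law(\tX_k))\le\frac{\delta\sqrt p}{m}+\frac{\alpha K^2}{2}\sqrt{\frac pm}.
\]
\end{restatable}

The Euler theorem of \citet{xiong2026} assumes $\alpha\le\min\{1/(m+M),1/K^2\}$ and has the second term $\alpha K^2\sqrt{(m+M)p/(3mM)}$. It follows from Theorem~\ref{thm:eu}, because $(m+M)/(3mM)>1/(4m)$.

\begin{corollary}[Total error of noisy Euler]\label{cor:eu}
In the setting of Theorem~\ref{thm:eu}, if $U\in C^2$, then
\[
W_2(\Law(X_k),\pi)\le(1-m\alpha)^kW_2(\Law(X_0),\pi)+\Big(12M+\frac{K^2}2\Big)\alpha\sqrt{\frac pm}+\frac{\delta\sqrt p}{m}.
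\]
\end{corollary}

\begin{proof}
By~\eqref{eq:contraction}, each step of~\eqref{eq:eu} contracts $W_2$ by the factor $1-m\alpha$. Hence $W_2(\Law(\tX_k),\pi)\le(1-m\alpha)^kW_2(\Law(X_0),\pi)+2W_2(\pi_\alpha,\pi)$. Now use Lemma~\ref{lem:exact}(a) and Theorem~\ref{thm:eu}.
\end{proof}

\subsection{Comparison for randomized midpoint}\label{sec:rm}

Two features distinguish RM from Euler. First, $\xi_k^{(2)}$ depends on $B^k$ through its query point. Following \citet{xiong2026}, we pair it with $B^{k+1}$, which is independent of it, and we track $X_k+\alpha\xi_k^{(2)}$ in place of $X_k$.

Second, the gradients are evaluated at the midpoints. The gap between the two midpoints is not the vector being updated, so~\eqref{eq:contraction} does not apply. The next lemma allows an arbitrary mismatch between the two and charges only for its square.

\begin{restatable}[Gradient step at displaced points]{lemma}{threepoint}\label{lem:three}
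Let Assumption~\ref{ass:U} hold and $\alpha\le1/M$. For all $v,y,\widetilde y\in\R^p$,
\[
\|v-\alpha(\nabla U(y)-\nabla U(\widetilde y))\|^2\le(1-m\alpha)\|v\|^2+M\alpha\|y-\widetilde y-v\|^2 .
\]
\end{restatable}

The inequality holds pointwise, so $v$ may be random and correlated with $y$ and $\widetilde y$. We can therefore include the coupling error $R$ in $v$, and no cross term between $R$ and the gradients arises. The triangle inequality is enough to control the mismatch. Appendix~\ref{app:rm} proves the lemma and derives the main result from it.

\begin{restatable}[Randomized midpoint comparison]{theorem}{rmthm}\label{thm:rm}
Let Assumptions~\ref{ass:U} and~\ref{ass:noise} hold, and start~\eqref{eq:rm} and~\eqref{eq:rmn} from the same law. If $\alpha\le1/(4M\sqrt\kappa)$, then for all $k\ge0$,
\begin{equation}\label{eq:main}
W_2(\Law(X_k),\Law(\tX_k))\le\alpha\sqrt p\Big(10\sqrt\kappa\,K+\frac{K^2}{\sqrt m}\Big)+\frac{4\delta\sqrt p}{m}.
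\end{equation}
\end{restatable}

The RM theorem of \citet{xiong2026} is~\eqref{eq:main} with $10\kappa K$ in place of $10\sqrt\kappa\,K$, under the condition $\alpha\le\min\{1/(8M\sqrt\kappa),1/K^2\}$. Since $\kappa\ge1$, it is contained in Theorem~\ref{thm:rm}. Their bound on the distance to $\pi$ improves in the same way.

\begin{corollary}[Total error of noisy randomized midpoint]\label{cor:rm}
In the setting of Theorem~\ref{thm:rm}, if $U$ is twice differentiable and $\alpha\le1/(8M\sqrt\kappa)$, then
\begin{align*}
W_2(\Law(X_k),\pi)\le{}&1.11e^{-mk\alpha/2}W_2(\Law(X_0),\pi)+(2.4\sqrt{\kappa M\alpha}+1.77)M\alpha\sqrt{\frac pm}\\
&+\alpha\sqrt p\Big(10\sqrt\kappa\,K+\frac{K^2}{\sqrt m}\Big)+\frac{4\delta\sqrt p}{m}.
\end{align*}
\end{corollary}

\begin{proof}
We have $M\alpha+\sqrt\kappa(M\alpha)^{3/2}\le8^{-1}+8^{-3/2}<1/4$. Add the bounds of Lemma~\ref{lem:exact}(b) and Theorem~\ref{thm:rm}.
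\end{proof}

\section{Discussion}\label{sec:discussion}

The proofs keep probability and convexity apart. Lemma~\ref{lem:innovation} does not involve $U$, and Lemma~\ref{lem:three} involves no randomness. Beyond~\eqref{eq:bregman} and~\eqref{eq:contraction}, the comparison theorems use only L\'evy's characterization of Brownian motion and the Cameron--Martin formula. One explicit coupling serves for all iterations, so no optimal transport plan has to be selected.

The gain from $\kappa$ to $\sqrt\kappa$ comes from the square in Lemma~\ref{lem:three}. A mismatch of size $\varepsilon$ adds $M\alpha\varepsilon^2$ to a squared distance that contracts at rate $m\alpha$, so its long-run effect is of order $\sqrt\kappa\,\varepsilon$. We do not know whether the remaining factor $\sqrt\kappa$ is necessary.

The uniform distribution of the times $\tau_k$ is never used in the proof of Theorem~\ref{thm:rm}. The theorem holds for any times in $[0,1]$ chosen in advance, including the deterministic midpoint $\tau_k=1/2$.

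{\small
\begin{thebibliography}{99}

\bibitem[Chen and Teboulle(1993)]{chen1993}
G.~Chen and M.~Teboulle.
Convergence analysis of a proximal-like minimization algorithm using Bregman functions.
\emph{SIAM Journal on Optimization}, 3:538--543, 1993.

\bibitem[Dalalyan and Karagulyan(2019)]{dalalyan2019}
A.~S. Dalalyan and A.~Karagulyan.
User-friendly guarantees for the Langevin Monte Carlo with inaccurate gradient.
\emph{Stochastic Processes and their Applications}, 129:5278--5311, 2019.

\bibitem[Das et~al.(2023)]{das2023}
A.~Das, D.~Nagaraj, and A.~Raj.
Utilising the CLT structure in stochastic gradient based sampling: Improved analysis and faster algorithms.
In \emph{Conference on Learning Theory}, 2023. arXiv:2206.03792.

\bibitem[Eldan(2013)]{eldan2013}
R.~Eldan.
Thin shell implies spectral gap up to polylog via a stochastic localization scheme.
\emph{Geometric and Functional Analysis}, 23:532--569, 2013.

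\bibitem[Fujisaki et~al.(1972)]{fujisaki1972}
M.~Fujisaki, G.~Kallianpur, and H.~Kunita.
Stochastic differential equations for the non linear filtering problem.
\emph{Osaka Journal of Mathematics}, 9:19--40, 1972.

\bibitem[Karatzas and Shreve(1991)]{karatzas1991}
I.~Karatzas and S.~E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}. Springer, second edition, 1991.

\bibitem[Li and Wang(2022)]{li2022}
L.~Li and Y.~Wang.
A sharp uniform-in-time error estimate for stochastic gradient Langevin dynamics.
arXiv:2207.09304, 2022.

\bibitem[Nesterov(2004)]{nesterov2004}
Y.~Nesterov.
\emph{Introductory Lectures on Convex Optimization}. Kluwer, 2004.

\bibitem[Paulin and Whalley(2026a)]{paulin2026a}
D.~Paulin and P.~A. Whalley.
Theoretical guarantees for stochastic gradient sampling methods via Gaussian convolution inequalities.
arXiv:2604.24632, 2026.

\bibitem[Paulin and Whalley(2026b)]{paulin2026b}
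D.~Paulin and P.~A. Whalley.
Theoretical guarantees for stochastic gradient Langevin dynamics.
arXiv:2610.01651, 2026.

\bibitem[Pedrotti and Whalley(2026)]{pedrotti2026}
F.~Pedrotti and P.~A. Whalley.
Preprint, 2026. Theorem~1, as quoted in arXiv:2610.01651 and arXiv:2610.37858.

\bibitem[Russo and Zou(2016)]{russo2016}
D.~Russo and J.~Zou.
Controlling bias in adaptive data analysis using information theory.
In \emph{Artificial Intelligence and Statistics}, 2016.

\bibitem[Shen and Lee(2019)]{shen2019}
R.~Shen and Y.~T. Lee.
The randomized midpoint method for log-concave sampling.
In \emph{Advances in Neural Information Processing Systems}, 2019.

\bibitem[Talagrand(1996)]{talagrand1996}
M.~Talagrand.
Transportation cost for Gaussian and other product measures.
\emph{Geometric and Functional Analysis}, 6:587--600, 1996.

\bibitem[Valkonen(2020)]{valkonen2020}
T.~Valkonen.
Testing and non-linear preconditioning of the proximal point method.
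\emph{Applied Mathematics and Optimization}, 82:591--636, 2020. arXiv:1703.05705.

\bibitem[Welling and Teh(2011)]{welling2011}
M.~Welling and Y.~W. Teh.
Bayesian learning via stochastic gradient Langevin dynamics.
In \emph{International Conference on Machine Learning}, 2011.

\bibitem[Xiong and Rao(2026)]{xiong2026}
Y.~Xiong and V.~Rao.
Wasserstein bounds for Euler and randomized midpoint Langevin sampling with noisy gradients.
arXiv:2610.37858, 2026.

\bibitem[Xu and Raginsky(2017)]{xu2017}
A.~Xu and M.~Raginsky.
Information-theoretic analysis of generalization capability of learning algorithms.
In \emph{Advances in Neural Information Processing Systems}, 2017.

\bibitem[Yu et~al.(2024)]{yu2024}
L.~Yu, A.~Karagulyan, and A.~S. Dalalyan.
Langevin Monte Carlo for strongly log-concave distributions: Randomized midpoint revisited.
In \emph{International Conference on Learning Representations}, 2024.

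\end{thebibliography}
}

\appendix
\section{Proofs}\label{app:proofs}

We recall two standard facts \citep[Theorems~3.3.16 and~3.5.1]{karatzas1991}. \emph{L\'evy's characterization} says that a continuous $(\cG_t)$-martingale starting at $0$ with quadratic covariation $tI_p$ is a standard Brownian motion independent of $\cG_0$. The \emph{Cameron--Martin formula} says that, for fixed $z\in\R^p$ and a standard Brownian motion $B$, reweighting by $\exp(\langle z,B_t\rangle-t\|z\|^2/2)$ makes $(B_s-sz)_{s\le t}$ a standard Brownian motion.

\subsection{Proofs for Section~\ref{sec:eu}}\label{app:eu}

\innovation*
\begin{proof}
Let $\nu$ be the conditional law of $\xi$ given $\cF$.\footnote{Bayes' formula expresses $\hxi_t$ as the mean of the law proportional to $\exp(-\langle z,V_t\rangle/2-t\|z\|^2/4)\,\nu(\mathrm dz)$. We use this version, which is adapted and continuous in $t$.} Conditional expectation is an orthogonal projection, so $\|\xi-\hxi_t\|_{L^2}\le\|\xi\|_{L^2}\le K\sqrt p$.

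The process $\sqrt2\tB_t=V_t+\int_0^t\hxi_s\dd s$ is continuous and $(\cG_t)$-adapted. For $s\le t$, independence gives $\E[B_t-B_s\mid\cG_s]=0$, and the tower property gives $\E[\xi-\hxi_t\mid\cG_s]=0$. By~\eqref{eq:innovation}, $\tB$ is therefore a martingale, and it has the same quadratic covariation as $B$. By L\'evy's characterization, it is a Brownian motion independent of $\cG_0=\cF$.

Now fix $t$ and reweight the probability by
\[
L=\exp\big(\langle\xi,B_t\rangle/\sqrt2-t\|\xi\|^2/4\big).
\]
Apply the Cameron--Martin formula conditionally on $(\cF,\xi)$. Under the new measure, $(\cF,\xi)$ keeps its law and $(V_s)_{s\le t}$ is independent of it. Thus, under the new measure, $\xi$ has conditional law $\nu$ given $\cG_t$. Using~\eqref{eq:subg} with the $\cG_t$-measurable vector $u=\hxi_t/K^2$, we obtain
\[
\E\bigg[L\exp\bigg(\frac{\langle\hxi_t,\xi\rangle}{K^2}-\frac{\|\hxi_t\|^2}{2K^2}\bigg)\bigg]\le1 .
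\]
Under the original measure, $\E\langle\hxi_t,\xi\rangle=\E\|\hxi_t\|^2$ and $\E\log L=-t\,\E\|\xi\|^2/4$. Jensen's inequality therefore yields
\[
\frac{\E\|\hxi_t\|^2}{2K^2}\le\frac t4\,\E\|\xi\|^2,\qquad\text{and so}\qquad \E\|\hxi_t\|^2\le\frac{tK^4p}2 .
\]
Finally, $R=-\int_0^\alpha\hxi_t\dd t$ by~\eqref{eq:innovation}. Hence $\E[R\mid\cF]=-\alpha\E[\xi\mid\cF]=0$, and the Cauchy--Schwarz inequality gives $\E\|R\|^2\le\alpha\int_0^\alpha\E\|\hxi_t\|^2\dd t\le\alpha^3K^4p/4$.
\end{proof}

\eulerthm*
\begin{proof}
Let $\cF_k$ be generated by everything drawn before $\xi_{k+1}$. Apply Lemma~\ref{lem:innovation} to $(\cF_k,\xi_{k+1},B^{k+1})$ to obtain $\tB^{k+1}$ and $R$. The path $\tB^{k+1}$ is $\cF_{k+1}$-measurable and independent of $\cF_k$. These paths are thus independent Brownian motions, independent of $X_0$, and we may use them to run~\eqref{eq:eu} from $\tX_0=X_0$. Then
\[
X_{k+1}-\tX_{k+1}=\big[X_k-\tX_k-\alpha(\nabla U(X_k)-\nabla U(\tX_k))-\alpha b_{k+1}\big]+R .
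\]
The bracket is $\cF_k$-measurable, hence orthogonal to $R$. Write $d_k=\|X_k-\tX_k\|_{L^2}$. By~\eqref{eq:contraction}, \eqref{eq:R} and convexity of the square,
\[
d_{k+1}^2\le\big((1-m\alpha)d_k+\alpha\delta\sqrt p\big)^2+\frac{\alpha^3K^4p}4
\le(1-m\alpha)d_k^2+m\alpha\Big(\frac{\delta^2p}{m^2}+\frac{\alpha^2K^4p}{4m}\Big).
\]
Since $d_0=0$, induction gives $d_k^2\le\delta^2p/m^2+\alpha^2K^4p/(4m)$, which implies the claim.
\end{proof}

\subsection{Proofs for Section~\ref{sec:rm}}\label{app:rm}

\threepoint*
\begin{proof}
Put $g=\nabla U(y)-\nabla U(\widetilde y)$. The definition of $D_U$ and~\eqref{eq:bregman} give
\begin{align*}
\langle g,v\rangle&=D_U(\widetilde y+v,\widetilde y)+D_U(\widetilde y,y)-D_U(\widetilde y+v,y)\\
&\ge\frac m2\|v\|^2+\frac{\|g\|^2}{2M}-\frac M2\|y-\widetilde y-v\|^2 .
\end{align*}
Insert this into $\|v-\alpha g\|^2=\|v\|^2-2\alpha\langle g,v\rangle+\alpha^2\|g\|^2$ and use $\alpha^2\le\alpha/M$.
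\end{proof}

\rmthm*
\begin{proof}
\emph{The coupling.} Set $\xi^{(2)}_0=0$ and $\cF_0=\sigma(X_0,\tau_1,\tau_2,\dots)$. For $k\ge1$, let $\cF_k$ be generated by everything drawn before $\xi_k^{(2)}$. Apply Lemma~\ref{lem:innovation} to $(\cF_k,\xi^{(2)}_k,B^{k+1})$ to obtain $\tB^{k+1}$, $\hxi$ and $R$. The path $\tB^{k+1}$ is $\cF_{k+1}$-measurable and independent of $\cF_k$. These paths are thus independent Brownian motions, independent of $\cF_0$. Use them, with the same times $\tau_k$, to run~\eqref{eq:rm} from $\tX_0=X_0$. Define
\[
\Delta_k=X_k+\alpha\xi_k^{(2)}-\tX_k,\qquad
r=\alpha\sqrt p\Big(9\sqrt\kappa\,K+\frac{K^2}{\sqrt m}\Big)+\frac{4\delta\sqrt p}m .
\]
The error $\xi^{(2)}_k$ cancels in $X_k+\alpha\xi^{(2)}_k$, so $\Delta_k$ is $\cF_k$-measurable. We show by induction that $\|\Delta_k\|_{L^2}\le r$. This bound implies
\begin{equation}\label{eq:gap}
\|X_k-\tX_k\|_{L^2}\le r+\alpha K\sqrt p ,
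\end{equation}
and hence~\eqref{eq:main}, as $\kappa\ge1$.

\emph{The induction.} We have $\Delta_0=0$. Suppose $\|\Delta_k\|_{L^2}\le r$, write $\tau=\tau_{k+1}$, and put
\[
v=X_k-\tX_k+\sqrt2\,(B^{k+1}_\alpha-\tB^{k+1}_\alpha)=\Delta_k+R .
\]
Subtracting~\eqref{eq:rm} from~\eqref{eq:rmn} and using~\eqref{eq:innovation} gives
\begin{align}
\Delta_{k+1}&=v-\alpha\big(\nabla U(Y_k)-\nabla U(\tY_k)\big)-\alpha b^{(2)}_{k+1},\label{eq:step}\\
Y_k-\tY_k-v&=-\alpha\tau\big(\nabla U(X_k)-\nabla U(\tX_k)+b^{(1)}_{k+1}+\xi^{(1)}_{k+1}\big)-\int_{\alpha\tau}^\alpha(\xi^{(2)}_k-\hxi_s)\dd s .\label{eq:mismatch}
\end{align}
By~\eqref{eq:R}, $R$ is orthogonal to $\Delta_k$. Since $r\ge\alpha K^2\sqrt{p/m}$,
\begin{equation}\label{eq:v}
\E\|v\|^2\le r^2+\tfrac14\alpha^3K^4p\le\Big(1+\frac{m\alpha}4\Big)r^2 .
\end{equation}
The integral in~\eqref{eq:mismatch} has $L^2$ norm at most $\int_0^\alpha\|\xi^{(2)}_k-\hxi_s\|_{L^2}\dd s\le\alpha K\sqrt p$. With~\eqref{eq:gap} and $M\alpha\le1/(4\sqrt\kappa)\le1/4$, the triangle inequality gives
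\begin{align}
\|Y_k-\tY_k-v\|_{L^2}&\le M\alpha(r+\alpha K\sqrt p)+\alpha\delta\sqrt p+2\alpha K\sqrt p\notag\\
&\le\frac r{4\sqrt\kappa}+\Big(\frac94\alpha K\sqrt p+\alpha\delta\sqrt p\Big)\le\frac r{2\sqrt\kappa},\label{eq:e}
\end{align}
where the last step uses the definition of $r$ and $\alpha\le1/(m\sqrt\kappa)$. Lemma~\ref{lem:three}, \eqref{eq:v} and~\eqref{eq:e} now yield
\begin{align*}
\E\big\|v-\alpha\big(\nabla U(Y_k)-\nabla U(\tY_k)\big)\big\|^2
&\le(1-m\alpha)\Big(1+\frac{m\alpha}4\Big)r^2+\frac{m\alpha}4r^2\\
&\le\Big(1-\frac{m\alpha}2\Big)r^2\le\Big(1-\frac{m\alpha}4\Big)^2r^2 .
\end{align*}
The remaining term of~\eqref{eq:step} has $L^2$ norm at most $\alpha\delta\sqrt p\le m\alpha r/4$. Therefore $\|\Delta_{k+1}\|_{L^2}\le r$, which completes the induction.
\end{proof}

\end{document}
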